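\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\defi}[1]{\textsf{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Sevostyanov's problem over $p$-adic fields]
{Sevostyanov's problem over $p$-adic fields and Wronskian bounds on annuli}
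\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a $p$-adic field or a number field, $f\in K[x,y]$ a polynomial of degree $d$, and $h\in K[x,y]$ a polynomial of any degree with $t$ terms. We show that $f=h=0$ has $O(d^2t^2\log t\,\log(dt))$ isolated solutions in $(K^\times)^2$. The exponent of $d$ is best possible, and the exponent of $t$ is that of Lenstra's bound in one variable. The main tool bounds the rational zeros of a function on a $p$-adic annulus in terms of a Wronskian, by following the slopes of a linear system modulo a power of $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$ and let $t\geq 2$. Implied constants will depend only on $K$. By Descartes' rule, the number of real roots of a polynomial is bounded in terms of its number of terms, whatever its degree. Lenstra gave an explicit bound of this kind over $K$.

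\begin{theorem}[\cite{Len}]\label{T:lenstra}
A nonzero polynomial in $K[x]$ with at most $t$ terms has $O(t^2\log t)$ roots in $K^\times$.
\end{theorem}

In 1978 Sevostyanov considered the system
\begin{equation}\label{E:system}
f(x,y)=h(x,y)=0,
\end{equation}
where $f$ has degree $d\geq1$ and $h$ has at most $t$ terms. He showed that the number of nondegenerate real solutions is bounded in terms of $d$ and $t$. His result led to Khovanskii's theory of fewnomials, but his proof and his bound are lost; see \cite{KPTa} for the history. Koiran, Portier and Tavenas found the first polynomial bound.

\begin{theorem}[\cite{KPTa}]\label{T:KPT}
If $f,h\in\R[x,y]$, then the set of real solutions of \eqref{E:system} has $O(d^3t+d^2t^3)$ connected components.
\end{theorem}

Their proof rests on Rolle's theorem, so it says nothing about $p$-adic fields or totally complex number fields. For these one has Rojas's multivariate extension of Theorem~\ref{T:lenstra}. We call a solution \defi{isolated} if it is isolated over an algebraic closure.

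\begin{theorem}[{\cite[Theorem 2 and Corollary 1]{Roj}}]\label{T:rojas}
Two polynomials in $K[x,y]$ with $t_1,t_2\geq2$ terms have $O(t_1^2t_2^2\log t_1\log t_2)$ isolated common zeros in $(K^\times)^2$. In particular, \eqref{E:system} has $O(d^4t^2\log t\,\log(2d))$ such solutions.
\end{theorem}

\subsection{Main result}

Let $N_K(d,t)$ be the largest number of isolated solutions in $(K^\times)^2$ of a system \eqref{E:system} over $K$, with $f\neq0$ of degree at most $d$. The arithmetic form of Sevostyanov's problem asks how fast $N_K(d,t)$ grows. Interpolation gives about $d^2/2$ solutions (Example~\ref{X:interpolation}), against the $d^4$ of Theorem~\ref{T:rojas}. We show that the true exponent is $2$, and that it can be reached without raising the exponent of $t$.

\begin{theorem}\label{T:main}
For all $d\geq1$ and $t\geq2$,
\[
N_K(d,t)\ll d^2t^2\log t\,\log(dt).
\]
\end{theorem}

\begin{remark}
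Let $B_K(t)$ be the optimal bound in Theorem~\ref{T:lenstra}. Example~\ref{X:sharp} shows that $N_K(d,t)\geq \frac14d^2B_K(t)$ for $d\geq2$. So any improvement of Theorem~\ref{T:main} by more than the factor $\log(dt)$ would improve Lenstra's theorem.
\end{remark}

\begin{corollary}\label{C:global}
If $f$ and $h$ have coefficients in a number field $L$, then \eqref{E:system} has $O(d^2t^2\log t\,\log(dt))$ isolated solutions with nonzero coordinates and of degree at most $\delta$ over $L$. The implied constant depends only on $\delta\,[L:\Q]$.
\end{corollary}

Even for rational points, this is of smaller order than the bound that Theorem~\ref{T:KPT} provides. At the cost of a factor $t$, the argument applies to any curve.

\begin{theorem}\label{T:units}
Let $X/K$ be a smooth projective geometrically integral curve of genus $g$, let $U\subset X$ be an open subscheme whose complement has $s\geq2$ geometric points, and put $\chi=2g+s$. A nonzero linear combination of $t$ elements of $\calO(U)^\times$ has
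\[
O\big(\chi\, t^3\log(\chi t)\big)
\]
zeros in $U(K)$, counted with multiplicity.
\end{theorem}

There is no hypothesis on the reduction of $X$, on the size of $p$, or on the degrees of the units. Taking $X=\mathbb{P}^1$ gives the following.

\begin{corollary}\label{C:powers}
Let $f_1,\dots,f_m\in K[x]$ be nonzero, with degrees summing to $D\geq1$. A nonzero rational function $\sum_{i=1}^t c_i\prod_j f_j^{\alpha_{ij}}$, with $c_i\in K$ and $\alpha_{ij}\in\Z$, has $O(Dt^3\log(Dt))$ distinct zeros in $K$.
\end{corollary}

\begin{remark}
Sums of this shape arise in work on the $\tau$-conjecture over local fields \cite{PR}. Over $\R$ they have $O(Dt^3)$ zeros when the $f_j$ have equal degrees \cite{KPTb}. Over $K$ one can introduce a variable for each $f_j$ and apply \cite{Roj}, but the resulting bound is exponential in $m$.
\end{remark}

\subsection{New ideas -- slopes modulo a power of $p$}

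As in the uniform version of Chabauty's method \cite{Sto19,KRZB}, we cover $U(K)$ by $O(\chi)$ disjoint discs and annuli. Let $F$ be our function and $V$ the span of the units. The Wronskian of $V$ has only $O(t^2\chi)$ zeros on $U$, and we would like to charge the rational zeros of $F$ to these.

On a disc this follows from an estimate of Dwork and Robba. An annulus contains arbitrarily many residue discs, so one must also control how the slope of the Newton polygon of $F$ changes. An $n$-dimensional space has $n$ slopes at a generic radius. In residue characteristic zero their sum is the slope of the Wronskian (compare \cite{Ami}). In residue characteristic $p$ this fails, because slopes which are far apart can be $p$-adically close. We therefore follow the slopes only modulo a power $N$ of $p$. Their total movement in $\Z/N\Z$ is controlled by the Wronskian up to an error $O(n^2\log(nN))$. This gives our main local result (Proposition~\ref{P:annulus}).

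\begin{proposition}
Let $V$ be an $n$-dimensional space of analytic functions on an annulus over $K$, whose Wronskian has $w$ zeros. If $F\in V$ has at most $N\geq2$ zeros over $\C_p$, then it has $O(n^2\log(nN)+w)$ zeros over $K$.
\end{proposition}

The number of zeros of our $F$ over $\C_p$ is unbounded. However, on each annulus $F$ splits into subsums with polynomially many zeros each, and these can be treated separately. Theorem~\ref{T:units} follows. For Theorem~\ref{T:main} we choose, for each annulus and each subsum, a small space containing that subsum. This is in the spirit of Stoll's choice of a differential for each residue class \cite{Sto06}. A combinatorial lemma about strips in $\Z^2$ keeps the total degree of the Wronskians of these spaces small.

\begin{remark}[Comparison with earlier methods]
Rojas multiplies the number of valuation vectors of solutions by the largest number of solutions in one residue class. The first factor can have order $d^2$ and the second order $d$, so no such product of separate bounds reaches $d^2$. The degree count for Wronskians of units goes back to Voloch \cite{Vol} and Brownawell--Masser \cite{BM}. Wronskians were applied to \eqref{E:system} over $\R$ in \cite{KPTa}, and by Koiran and Skomra \cite{KS} to bound the multiplicity of a single solution by $O(d^2t^2)$. Averaging over $p$-power roots of unity with the help of the Dwork--Robba estimate is a device from the theory of $p$-adic exponents \cite{CM,Dwo}.
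\end{remark}

\subsection{Organization of the paper}

Section~\ref{S:method} sets up the covering and treats discs. Section~\ref{S:slopes} proves the bound for annuli and locates the slopes of a sum of units. Theorems~\ref{T:units} and~\ref{T:main} are proved in Section~\ref{S:count}. Section~\ref{S:examples} contains the lower bounds.

\section{The method of discs and annuli}\label{S:method}

This section collects the known tools in the form that we need. The only result quoted without proof, beyond basic facts on curves and Newton polygons, is Stoll's covering theorem.

\medskip
\textbf{Notation.} Let $v$ be the valuation on $\C_p$ with $v(K^\times)=\Z$, let $\pi$ be a uniformizer of $K$, and let $q$ be the size of the residue field. Put $e=v(p)$ and $\lambda(k)=e\log_pk$, so that $v(i)\leq\lambda(k)$ for every integer $i$ with $1\leq|i|\leq k$. Functions may have coefficients in $\C_p$, and vector spaces are over $\C_p$. Unless we say otherwise, zeros are taken over $\C_p$ and counted with multiplicity. We fix $X,U,g,s,\chi$ as in Theorem~\ref{T:units} and put $S=X\setminus U$.

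\subsection{Coverings and residue discs}

\begin{definition}
A \defi{disc} is the rigid space $\{v(z)>0\}$ over $K$. Its \defi{core} is $\{v(z)\geq1\}$. An \defi{annulus} is the rigid space $\{0<v(z)<\ell\}$ over $K$, where $\ell\geq2$ is an integer or $\infty$. Its \defi{residue discs} are the discs
\[
D_x=\{x(1+y): v(y)>0\},\qquad x\in K^\times,\quad 0<v(x)<\ell,
\]
and its \defi{core} is the union of their cores. A disc or annulus \defi{in $U$} is an open analytic subspace of $U$ with a $K$-isomorphism to one of these. If $A$ is a disc or annulus, $Z_A(F)$ denotes the number of zeros of $F$ in the core of $A$.
\end{definition}

The core of $A$ contains $A(K)$. An annulus has $q-1$ residue discs on each circle $v(z)=m$ with $m\in\Z$.

\begin{proposition}\label{P:cover}
The set $U(K)$ is covered by $O(\chi)$ pairwise disjoint discs and annuli in $U$.
\end{proposition}

\begin{proof}
We may assume that $X(K)\neq\emptyset$, and we discard pieces without $K$-points throughout. First we cover $X(K)$ by $O(g+1)$ disjoint discs and annuli in $X$. For $g\geq2$, Stoll \cite[Theorem 4.1 and Proposition 5.3]{Sto19} covers $X(K)$ by $O(qg)$ discs and $O(g)$ annuli. These are the tubes of disjoint subsets (smooth points and chains of $(-2)$-curves) of the special fiber of the minimal regular model. For $g=0$, use $q+1$ discs. For a Tate curve, use one annulus and $q-1$ discs. For any other elliptic curve, the special fiber of the N\'eron model has $O(q)$ rational points, and we use their tubes.

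Now remove the geometric points of $S$ one at a time. Each lies in at most one piece. So it suffices to show that if a piece contains a point $b$, then its $K$-points other than $b$ are covered by $O(1)$ disjoint discs and annuli inside it which avoid $b$.

Suppose that the piece is a disc. If $b\in K$, translate $b$ to $0$ and use the annulus with $\ell=\infty$. Otherwise translate so that $0$ is a $K$-point of the disc nearest to $b$, and let $k=\lfloor v(b)\rfloor$. Use the annulus $0<v(z)<k$, the discs $v(z-x)>k$ for $x\in K$ with $v(x)=k\geq1$, and the discs $v(z-x)>k+1$ for $x\in K$ with $v(x)\geq k+1$. None of these contains $b$.

If the piece is an annulus, let $k=\lfloor v(b)\rfloor$. Use the annuli $0<v(z)<k$ and $k+1<v(z)<\ell$, together with the residue discs on the circles $v(z)=k$ and $v(z)=k+1$. If one of these contains $b$, it is a disc, and the previous case applies.
\end{proof}

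We fix such a covering, and call its members the \defi{pieces}.

\subsection{Newton polygons}

Let $F=\sum c_kz^k\neq0$ be analytic on $0<v(z)<\ell$. For $0<r<\ell$ put
\[
v_r(F)=\min_k\,\big(v(c_k)+kr\big).
\]
This extends to a valuation on the fraction field $\calM$ of the ring of analytic functions. The function $r\mapsto v_r(F)$ is concave and piecewise affine. Its right and left derivatives $\nu_r^+(F)\leq\nu_r^-(F)$ are the least and greatest $k$ attaining the minimum, and we call them the \defi{slopes} of $F$ at $r$. There are $\nu_r^-(F)-\nu_r^+(F)$ zeros on the circle $v(z)=r$. If $F$ is a power series, it has $\nu_r^-(F)$ zeros in $v(z)\geq r$.

For irrational $r$ there is a single slope $\nu_r(F)$, and $v_r(F)\in\Q+\nu_r(F)r$. Hence functions with distinct slopes at an irrational $r$ have distinct valuations there.

\begin{lemma}\label{L:degree}
Let $\xi\neq0$ be a rational function on $X_{\C_p}$. On any annulus in $U$, the slopes of $r\mapsto v_r(\xi)$ have absolute value at most $\deg\xi$.
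\end{lemma}

\begin{proof}
Suppose that the slope is $\nu\neq0$ on an open interval. Choose a rational $r$ in it such that $\xi$ has no zero or pole on $v(z)=r$, and choose $c\in\C_p$ with $v(c)=v_r(\xi)$. Then $\xi-c$ has $|\nu|$ zeros on that circle.
\end{proof}

\subsection{Wronskians}

Put $\theta=z\,d/dz$. For a space $V$ of analytic functions on a disc or annulus $A$, with basis $F_1,\dots,F_n$, let
\[
W=\det\big(\theta^jF_i\big)=z^{\binom n2}\det\big((d/dz)^jF_i\big),\qquad 1\leq i\leq n,\quad 0\leq j<n.
\]
This is nonzero. Let $w_A(V)$ be the number of zeros on $A$ of the second determinant. It does not depend on the basis or on the coordinate.

Fix linearly independent units $u_1,\dots,u_t$ on $U$. For nonempty $J\subset\{1,\dots,t\}$ let $V_J$ be the span of $\{u_i\}_{i\in J}$. On an annulus in $U$, each $u_i$ has a constant slope, which we call $a_i$, and we write $W_J$ for the determinant $W$ of the basis $\{u_i\}_{i\in J}$.

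\begin{lemma}\label{L:global}
\begin{enumerate}
\item We have $\sum_A w_A(V_J)\leq|J|^2\chi$, where $A$ runs over the pieces.
\item On an annulus in $U$, if $|r'-r|\leq1$ then
\[
\Big|v_{r'}(W_J)-v_r(W_J)-(r'-r)\sum_{i\in J}a_i\Big|\ll t^2\chi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=\binom{|J|}2$. For a nonconstant rational function $\xi$ put
\[
R=\det\big(u_i^{-1}(d/d\xi)^ju_i\big)_{i\in J,\ 0\leq j<|J|}.
\]
By the chain rule, $\omega=R\,(d\xi)^m$ does not depend on $\xi$. It is regular on $U$. If $y$ is a local parameter at a point of $S$, then $\omega=\det\big(u_i^{-1}(y\,d/dy)^ju_i\big)(dy/y)^m$, and the entries of this matrix are regular. So $\omega$ is a nonzero section of $\Omega^1(S)^{\otimes m}$, which has degree $m(\chi-2)$. This proves (1).

For (2), choose $\xi$ with a single pole, of order at most $g+1$, at a point of $S$. Then $d\xi$ has at most $3g$ zeros, so $\deg R\leq m(3g+s)$. On the annulus,
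\[
W_J=R\cdot(\theta\xi)^m\prod_{i\in J}u_i .
\]
Let $\xi_0$ be the constant term of the Laurent series of $\xi$. By Lemma~\ref{L:degree} the slopes of $\xi-\xi_0$ are nonzero integers of absolute value at most $g+1$. Therefore
\[
0\leq v_r(\theta\xi)-v_r(\xi-\xi_0)\leq\lambda(g+1)
\]
for all $r$. Now (2) follows from Lemma~\ref{L:degree} applied to $R$ and $\xi-\xi_0$.
\end{proof}

\subsection{The Dwork--Robba estimate}

Put $D_k=\binom\theta k=\frac{z^k}{k!}(d/dz)^k$. These operators satisfy $D_k(FG)=\sum_iD_iF\,D_{k-i}G$. The inequality $v_r(D_kF)\geq v_r(F)$ is clear for analytic $F$, and the product rule extends it to $\calM$ by induction on $k$. The next lemma is a weak form of the main theorem of \cite{DR}. We include the short proof.

\begin{lemma}\label{L:DR}
Let $V\subset\calM$ have dimension $n\geq1$, and let $Q$ be an integer-valued polynomial of degree at most $k$, where $k\geq1$. There are unique $g_0,\dots,g_{n-1}\in\calM$ such that
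\[
Q(\theta)F=\sum_{l<n}g_l\,\theta^lF\qquad\text{for all }F\in V,
\]
and they satisfy $v_r(g_l)\geq-(n-1)\lambda(k)$ for all $r$.
\end{lemma}

\begin{proof}
Existence and uniqueness follow from Cramer's rule. For the bound we may assume that $Q(\theta)=D_m$ with $m\leq k$. Fix a nonzero $F_1\in V$, and write $F=F_1\tau$. Since $D_i=\frac1i\binom{\theta-1}{i-1}\theta$ for $i\geq1$, we have
\[
D_mF=\frac{D_mF_1}{F_1}\,F+\sum_{i=1}^m\frac{D_{m-i}F_1}{i}\binom{\theta-1}{i-1}(\theta\tau).
\]
If $n=1$, then $\theta\tau=0$ and we are done. Otherwise the functions $\theta\tau$ form a space of dimension $n-1$. By induction, $\binom{\theta-1}{i-1}(\theta\tau)$ is a combination of $\theta\tau,\dots,\theta^{n-1}\tau$ with coefficients of valuation at least $-(n-2)\lambda(k)$. By the Leibniz rule, $\theta^j\tau=\theta^j(F/F_1)$ is a combination of $F,\dots,\theta^jF$ with coefficients of valuation at least $-v_r(F_1)$. Finally $v_r(D_{m-i}F_1/i)\geq v_r(F_1)-\lambda(k)$. None of these coefficients depends on $F$, and adding the three bounds gives the result.
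\end{proof}

\subsection{Bounding the zeros in a disc}

\begin{proposition}\label{P:disc}
Let $V$ be an $n$-dimensional space of analytic functions on a disc $A$, and let $0\neq F\in V$. Then $Z_A(F)\ll n\log(2n)+w_A(V)$.
\end{proposition}

\begin{proof}
Let $w=w_A(V)$ and $k=Z_A(F)=\nu_1^-(F)$. We may assume that $w<\infty$ and $k\geq1$. Write $D_kF=\sum_{l<n}g_l\theta^lF$ as in Lemma~\ref{L:DR}. The series $F$ and $D_kF$ have the same coefficient of $z^k$, so $v_1(D_kF)=v_1(F)$. Hence $v_1(g_l)\leq0$ for some $l$.

By Cramer's rule $g_l=W'/W$, where $W'$ is obtained from $W$ by replacing $\theta^l$ with $D_k$. Each $\theta^j$ is a linear combination of $D_0,\dots,D_j$, and $D_i$ sends power series to multiples of $z^i$. So $W'$ is divisible by $z^{\binom{n-1}2+k}$. The slopes of $W$ are at most $\binom n2+w$. Thus the slopes of $r\mapsto v_r(g_l)$ are at least $k-n-w$, and
\[
0\geq v_1(g_l)\geq v_{1/2}(g_l)+\tfrac12(k-n-w)\geq-n\lambda(k)+\tfrac12(k-n-w).
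\]
This says that $k\leq n+w+2n\lambda(k)$, which implies the bound.
\end{proof}

\section{Slopes of linear systems}\label{S:slopes}

Throughout this section $A$ is the annulus $0<v(z)<\ell$. We first compare the Wronskian with determinants which record the slopes modulo a power of $p$. We then use the comparison twice: to count zeros, and to locate the slopes of a sum of units.

\subsection{Averaging over roots of unity}

Let $N\geq p$ be a power of $p$. For $F=\sum c_kz^k$ and $a\in\Z/N\Z$, put $F^{[a]}=\sum_{k\equiv a}c_kz^k$.

\begin{definition}
Let $F_1,\dots,F_n$ be linearly independent analytic functions on $A$. Their \defi{$N$-th slope matrix} has rows indexed by $i$, columns indexed by the pairs $(a,j)$ with $a\in\Z/N\Z$ and $0\leq j<n$, and entries $(\theta^jF_i)^{[a]}$. We call $a$ the \defi{class} of the column $(a,j)$. For a set $I$ of $n$ columns, $P_I$ denotes the corresponding minor.
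\end{definition}

Every exponent occurring in $P_I$ is congruent modulo $N$ to the sum of the classes of the columns in $I$.

\begin{lemma}\label{L:average}
There is a number $B\ll n^2\log(nN)$ such that, for all $r\in(0,\ell)$,
\[
v_r(W)-B\leq\min_Iv_r(P_I)\leq v_r(W).
\]
\end{lemma}

\begin{proof}
Since $F=\sum_aF^{[a]}$, the determinant $W$ is a signed sum of minors $P_I$. This gives the upper bound.

For $\zeta^N=1$ we have $v(\zeta-1)\geq e/N$, and $\zeta^l=\sum_k\binom lk(\zeta-1)^k$ for all $l\in\Z$. Hence
\[
(\theta^jF)^{[a]}=\frac1N\sum_{\zeta^N=1}\ \sum_{k\geq0}\zeta^{-a}(\zeta-1)^k\,\theta^jD_kF,
\]
with convergence for $v_r$. Apply Lemma~\ref{L:DR} to each operator $\theta^jD_k$ on the span of the $F_i$. The terms of index $k$ become combinations of $F,\theta F,\dots,\theta^{n-1}F$ with coefficients of valuation at least
\[
\frac{ke}N-\lambda(N)-n\lambda(k+n)\ \geq\ \frac{ke}{4N}-(n+1)\lambda(2nN).
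\]
Here we used $k+n\leq2nN\big(1+\frac k{2nN}\big)$ and $\log_p(1+x)\leq\frac32x$. So over the completion of $\calM$ for $v_r$, every column of the slope matrix is a combination of the columns of $(\theta^jF_i)$ with coefficients of valuation at least $-(n+1)\lambda(2nN)$. Taking determinants gives the lower bound, with $B=n(n+1)\lambda(2nN)$.
\end{proof}

\subsection{Wronskian bounds on an annulus}

\begin{proposition}\label{P:annulus}
Let $V$ be an $n$-dimensional space of analytic functions on $A$, and let $N\geq2$. Suppose that $0\neq F\in V$ has at most $N$ zeros with $1\leq v(z)\leq\ell-1$. Then
\[
Z_A(F)\ll n^2\log(nN)+w_A(V).
\]
\end{proposition}

\begin{remark}
In the proof we let $r$ increase and keep track of a minor of least valuation, changing one column at a time as in the theory of valuated matroids \cite{DW}. The classes of its columns sweep out $n$ arcs modulo $N$, and the slopes of $F$ stay in these arcs. A circle on which the slope of $F$ moves within the arcs is paid for by their length. At most $n$ circles remain, and Proposition~\ref{P:disc} handles those.
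\end{remark}

\begin{proof}[Proof of Proposition~\ref{P:annulus}]
Put $w=w_A(V)$, which we may assume to be finite. As $F$ has finitely many zeros in the core, we may shrink $A$ so that $\ell<\infty$. Replace $N$ by the least power of $p$ exceeding it, form the $N$-th slope matrix of a basis of $V$, and put
\[
\Lambda(r)=\min_Iv_r(P_I).
\]
This function is concave. We write $\Lambda'$ for its right derivative and set $T=\Lambda'(3/4)-\Lambda'(\ell-1)$. Concavity and Lemma~\ref{L:average} give
\begin{align*}
\Lambda'(3/4)&\leq4\big(\Lambda(3/4)-\Lambda(1/2)\big)\leq\nu^+_{1/2}(W)+4B,\\
\Lambda'(\ell-1)&\geq2\big(\Lambda(\ell-\tfrac12)-\Lambda(\ell-1)\big)\geq\nu^-_{\ell-1/2}(W)-2B.
\end{align*}
Therefore
\begin{equation}\label{E:T}
T\leq w+6B\ll w+n^2\log(nN).
\end{equation}

The pair $v_r^+=(v_r,\nu_r^+)$, ordered lexicographically, defines a valuation on $\calM$. Call $I$ \defi{optimal at $r$} if it minimizes $v_r^+(P_I)$, that is, if $v_r^+(P_I)=(\Lambda(r),\Lambda'(r))$. Suppose that $P_I\neq0$ and that no exchange of a single column lowers $v_r^+(P_I)$. By Cramer's rule, every column is then a combination of the columns in $I$ with coefficients in the valuation ring of $v_r^+$. It follows that $I$ is optimal at $r$.

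We claim that if $I$ is optimal at $r$, then $\nu=\nu_r^+(F)$ is congruent to the class of a column in $I$. Indeed, express the column $(\nu\bmod N,0)$ as an integral combination of the columns in $I$, and evaluate on $F$. This gives
\[
v_r^+(F)=v_r^+\big(F^{[\nu]}\big)\geq\min_{(a,j)\in I}v_r^+\big((\theta^jF)^{[a]}\big)\geq v_r^+(F).
\]
So $(\theta^jF)^{[a]}$ has right slope $\nu$ for some $(a,j)\in I$, and hence $a\equiv\nu$.

Choose $3/4=r_0<r_1<\dots<r_k=\ell-1$ so that $\Lambda(r)$, $v_r(F)$ and all finite $v_r(P_I)$ are affine on each $[r_i,r_{i+1}]$. Start with a set $I$ which is optimal at $r_0$. If $I$ is optimal at $r_i$, then $v_r(P_I)=\Lambda(r)$ on $[r_i,r_{i+1}]$, and by concavity $\nu^+_{r_{i+1}}(P_I)\leq\Lambda'(r_i)$. We now reach a set which is optimal at $r_{i+1}$ by single exchanges, each of which lowers $v^+_{r_{i+1}}(P_I)$. The first coordinate is already minimal, so each exchange lowers $\nu^+_{r_{i+1}}(P_I)$ by an integer $\delta>0$. Such an exchange replaces a column of some class $a$ with a column of class $a-\delta$. The numbers $\delta$ at $r_{i+1}$ sum to at most $\Lambda'(r_i)-\Lambda'(r_{i+1})$, so over the whole process they sum to at most $T$.

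Follow each of the $n$ positions in $I$ through these exchanges. All the classes that occur lie in a union of $n$ closed arcs of $\R/N\Z$ of total length at most $T$. Let $\Sigma$ be the set of points of $[\nu^+_{\ell-1}(F),\nu_1^-(F)]$ which map into these arcs. That interval has length less than $N$, so $\Sigma$ has measure at most $T$ and at most $n+1$ components. Every slope of $F$ at a point of $[1,\ell-1]$ is one of the $\nu^+_{r_i}(F)$, so by the claim it lies in $\Sigma$.

For $m=1,\dots,\ell-1$ let $Y_m=[\nu_m^+(F),\nu_m^-(F)]$. These intervals have disjoint interiors and endpoints in $\Sigma$, and the length of $Y_m$ is the number of zeros of $F$ on $v(z)=m$. So the circles with $Y_m\subset\Sigma$ carry at most $T$ zeros in all. Every other $Y_m$ contains a gap between two components of $\Sigma$, so there are at most $n$ other circles. By Proposition~\ref{P:disc}, the cores of their residue discs contain $O(n^2\log(2n)+w)$ zeros. Together with \eqref{E:T}, this proves the proposition.
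\end{proof}

\subsection{Slopes of a sum of units}

Now let $A$ be an annulus in $U$, and recall that the unit $u_i$ has slope $a_i$ on $A$. Cancellation can give a linear combination of the $u_i$ a slope different from all the $a_i$. We show that it cannot be very different.

\begin{proposition}\label{P:near}
There is a number $E$ with $1\leq E\ll t^5\chi^2$, independent of $A$, with the following property. If $0\neq F\in V_J$ and $\frac14<r<\ell-\frac14$, then each slope of $F$ at $r$ is within $E$ of $a_i$ for some $i\in J$.
\end{proposition}

For irrational $r$ let $I_J(r)=\{\nu_r(F):0\neq F\in V_J\}$. Write $u_i=\sum_kc_{ik}z^k$ and put
\[
\Lambda_J(r)=\min_{I\subset\Z,\ |I|=|J|}\Big(v\big(\det(c_{ik})_{i\in J,\,k\in I}\big)+r\sum_{k\in I}k\Big).
\]
Locally this is a minimum of finitely many affine functions with rational coefficients. So it is concave, and differentiable at irrational $r$.

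\begin{lemma}\label{L:slopes}
Let $r$ be irrational. The set $I_J(r)$ has $|J|$ elements, and their sum is $\Lambda_J'(r)$. If it has diameter at most $\Delta$, where $\Delta\geq1$, then
\[
0\leq v_r(W_J)-\Lambda_J(r)\ll t^2\log(2t\Delta).
\]
\end{lemma}

\begin{proof}
Let $I$ attain the minimum, and put $\sigma=\sum_{k\in I}k=\Lambda_J'(r)$. The space $V_J$ has a basis $F_k=z^k+\sum_{l\notin I}b_{kl}z^l$ indexed by $k\in I$. Minimality of $I$ gives $v(b_{kl})+lr\geq kr$, and the inequality is strict because $r$ is irrational. So $\nu_r(F_k)=k$. These slopes are distinct, so $I_J(r)=I$.

Let $W$ be the Wronskian of the $F_k$. Then $W_J=\pm\det(c_{ik})_{i\in J,k\in I}\cdot W$, so
\[
v_r(W_J)-\Lambda_J(r)=v_r(W)-r\sigma\geq0.
\]
Let $N$ be the least power of $p$ exceeding $\Delta$, so that the elements of $I$ are distinct modulo $N$. In row $k$ of the matrix $\big(F_k^{[l]}\big)_{k,l\in I}$, the diagonal entry has valuation $kr$ and the other entries have larger valuation. Its determinant is therefore a minor of the slope matrix with valuation $r\sigma$. Lemma~\ref{L:average} gives $v_r(W)-r\sigma\ll t^2\log(tN)$.
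\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:near}]
It suffices to treat irrational $r$. Let $E(r)$ be the largest distance from an element of $I_J(r)$ to the set $\{a_i\}_{i\in J}$, as $J$ varies. Put $\rho(r)=\min(1,r,\ell-r)$ and
\[
M=\sup_r\rho(r)^2E(r).
\]
The elements of $V_J$ have bounded degree, so $M$ is finite by Lemma~\ref{L:degree}. We show that $M\ll t^5\chi^2$. Then $E=16M+1$ has the required property.

Assume that $M>0$. Choose $r$ with $\rho(r)^2E(r)\geq M/2$, and write $\rho=\rho(r)$ and $E_0=E(r)\geq1$. If $r'$ is irrational and $|r'-r|\leq\rho/2$, then $\rho(r')\geq\rho/2$, and so $E(r')\leq8E_0$.

Choose a minimal $J$ such that some $\nu\in I_J(r)$ has distance $E_0$ from $\{a_i\}_{i\in J}$. Then $|J|\geq2$, and $\nu\notin I_{J'}(r)$ for all $J'\subsetneq J$. We claim that consecutive values among the $a_i$ with $i\in J$ differ by at most $2E_0$. Otherwise, split $J=J'\sqcup J''$ at a larger gap. The sets $I_{J'}(r)$ and $I_{J''}(r)$ are then disjoint, so by counting their union is $I_J(r)$. This is impossible, as neither contains $\nu$.

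Fix $i\in J$, and let $J'$ be either $J$ or $J\setminus\{i\}$. By the claim, $I_{J'}(r')$ has diameter at most $2tE_0+16E_0$ for irrational $r'$ with $|r'-r|\leq\rho/2$. Lemmas~\ref{L:slopes} and~\ref{L:global}(2) give
\[
\Big|\Lambda_{J'}(r')-\Lambda_{J'}(r)-(r'-r)\sum_{j\in J'}a_j\Big|\ll t^2\chi+t^2\log(2tE_0)\ll t^2\chi\sqrt{tE_0}.
\]
Take $r'$ on each side of $r$, at distance at least $\rho/4$. By concavity,
\[
\Big|\Lambda_{J'}'(r)-\sum_{j\in J'}a_j\Big|\ll\rho^{-1}t^2\chi\sqrt{tE_0}.
\]
Since $I_J(r)=I_{J\setminus\{i\}}(r)\sqcup\{\nu\}$, we have $\nu=\Lambda_J'(r)-\Lambda_{J\setminus\{i\}}'(r)$. Hence
\[
E_0\leq|\nu-a_i|\ll\rho^{-1}t^2\chi\sqrt{tE_0},
\]
and so $M\leq2\rho^2E_0\ll t^5\chi^2$.
\end{proof}

\section{Bounding the number of rational zeros}\label{S:count}

We now prove the theorems of the introduction. There are two steps: (i) on each annulus we replace $F$ by subsums to which Proposition~\ref{P:annulus} applies, and (ii) we choose a space containing each subsum. The obvious choice in (ii) gives Theorem~\ref{T:units}, and a more economical one gives Theorem~\ref{T:main}.

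After discarding some units and changing the coefficients, we may write $F=\sum_{i\in P}c_iu_i$, with the $u_i$ linearly independent and all $c_i\neq0$. Our bounds increase with $t$, and a single unit has no zeros, so we may assume that $|P|=t\geq2$. For $G\subset P$ put $F_G=\sum_{i\in G}c_iu_i$. By Proposition~\ref{P:cover}, Proposition~\ref{P:disc} and Lemma~\ref{L:global}(1),
\begin{equation}\label{E:discs}
\sum_{A\text{ a disc}}Z_A(F)\ll t^2\chi .
\end{equation}

Let $E$ be as in Proposition~\ref{P:near}. Given an annulus $A$ in $U$, call a partition of $P$ \defi{separated} if the convex hulls of the sets $\{a_i\}_{i\in G}$, for distinct parts $G$, are at distance greater than $10tE$ from one another.

\begin{proposition}\label{P:split}
For any separated partition of $P$,
\[
Z_A(F)\leq\sum_GZ_A(F_G)+O\big(t^2\log t+w_A(V_P)\big).
\]
\end{proposition}

\begin{proof}
On $(\frac14,\ell-\frac14)$, Proposition~\ref{P:near} confines the slopes of the various $F_G$ to intervals at mutual distance greater than $8tE$. Hence $v_r(F)=\min_Gv_r(F_G)$ for irrational $r$ in this range, and by continuity for all $r$ in it.

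Call an integer $m\in(0,\ell)$ \defi{exceptional} if $F$ has more than $2tE$ zeros with $|v(z)-m|<\frac12$. The slopes of $F$ lie in $\bigcup_i[a_i-E,a_i+E]$, which has measure at most $2tE$ and at most $t$ components. So when $m$ is exceptional, the slope of $F$ crosses a gap between two components as $r$ runs over $(m-\frac12,m+\frac12)$. The slope is monotone, so fewer than $t$ integers are exceptional. By Proposition~\ref{P:disc}, their circles contribute $O(t^2\log t+w_A(V_P))$ to $Z_A(F)$.

Suppose that $m$ is not exceptional. The slope of $F$ varies by at most $2tE$ on $(m-\frac12,m+\frac12)$, so one part $G$ satisfies $v_r(F)=v_r(F_G)$ on all of $[m-\frac12,m+\frac12]$. In particular $F_G$ has at most $2tE$ zeros on $v(z)=m$. For $G'\neq G$, the function $v_r(F_{G'})-v_r(F_G)$ is nonnegative on this interval, and its slopes have constant sign and absolute value greater than $8tE$. Therefore
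\[
v_m(F-F_G)>v_m(F_G)+4tE.
\]

Let $D_x$ be a residue disc with $v(x)=m$. Expand functions in the coordinate $y=z/x-1$, and write $\tilde v$ for the valuation $v_1$ in this coordinate. For any nonzero analytic $H$ on $A$, the coefficients of the expansion have minimal valuation $v_m(H)$, and the first index attaining it is the number of zeros of $H$ in $D_x$. Thus
\[
\tilde v(F_G)\leq v_m(F_G)+2tE<v_m(F-F_G)\leq\tilde v(F-F_G).
\]
So $F$ and $F_G$ have the same number of zeros in the core of $D_x$.
\end{proof}

If $\{a_i\}_{i\in G}$ has diameter at most $\Delta$, then by Proposition~\ref{P:near} the function $F_G$ has at most $\Delta+2E$ zeros with $1\leq v(z)\leq\ell-1$. So for every $H$ with $G\subset H\subset P$, Proposition~\ref{P:annulus} gives
\begin{equation}\label{E:part}
Z_A(F_G)\ll|H|^2\log\big(t(\Delta+2E)\big)+w_A(V_H).
\end{equation}
No condition is imposed here on the slopes $a_i$ for $i\in H\setminus G$.

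\begin{proof}[Proof of Theorem~\ref{T:units}]
On each annulus, list the $a_i$ in increasing order and cut the list at every gap greater than $10tE$. This gives a separated partition with at most $t$ parts, each of diameter at most $10t^2E$. Proposition~\ref{P:split} and \eqref{E:part} with $H=P$ give
\[
Z_A(F)\ll t^3\log(\chi t)+t\,w_A(V_P).
\]
Sum over the $O(\chi)$ annuli using Lemma~\ref{L:global}(1), and add \eqref{E:discs}.
\end{proof}

Corollary~\ref{C:powers} is the case $U=\mathbb{A}^1\setminus\{f_1\cdots f_m=0\}$. Here $\chi\leq D+1$, and at most $D$ points of $K$ lie outside $U$.

The choice $H=P$ is wasteful when $G$ is small. The choice $H=G$ involves too many different Wronskians as $A$ varies. For monomials in two variables the slope is a linear function of the exponent, and the next lemma provides a compromise.

\begin{lemma}\label{L:strips}
Let $P\subset\Z^2$ have $t\geq2$ elements, let $R\geq1$, and let $\Psi$ be a set of nonzero, pairwise nonproportional linear forms with integer coefficients of absolute value at most $d$. There are a family $\calH$ of subsets of $P$ with
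\[
\sum_{H\in\calH}|H|^2\ll t^2\log^2t
\]
and, for each $\psi\in\Psi$, a partition of $P$, such that
\begin{itemize}
\item[(i)] the convex hulls of the sets $\psi(G)$, for distinct parts $G$, are at distance greater than $R$;
\item[(ii)] each $\psi(G)$ has diameter at most $tR\,(44d^4t)^{\log_2t}$;
\item[(iii)] each part $G$ lies in some $H\in\calH$ with $|H|\leq12|G|$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the sup norm on $\Z^2$. For distinct $\psi,\psi'\in\Psi$ and any $\alpha\in\Z^2$ we have
\begin{equation}\label{E:cramer}
|\psi(\alpha)|\leq2d\|\alpha\|,\qquad\|\alpha\|\leq2d\max\big(|\psi(\alpha)|,|\psi'(\alpha)|\big),
\end{equation}
the second by Cramer's rule.

Put $R_j=R(44d^4t)^j$. A \defi{$(\psi,j)$-cluster} is a connected component of the graph on $P$ which joins $\alpha$ and $\beta$ when $|\psi(\alpha-\beta)|\leq R_j$. Its image under $\psi$ has diameter at most $tR_j$. Its \defi{parent} is the $(\psi,j+1)$-cluster containing it, and it is \defi{stable} if its parent has at most twice as many points. Sizes cannot double more than $\log_2t$ times, so every point lies in a stable $(\psi,j)$-cluster with $0\leq j\leq\log_2t$. For fixed $\psi$, any two clusters are nested or disjoint. So the maximal ones among these stable clusters partition $P$, and this partition satisfies (i) and (ii). Assign to each part a level $j\leq\log_2t$ at which it is a stable cluster.

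Fix a level $j$ and a power of two $m\leq t$. Let $\calC$ be the set of pairs $(\psi,G)$ in which $G$ is a part for $\psi$ of level $j$ with $m\leq|G|<2m$. The parent of such a $G$ has fewer than $4m$ points. There are $O(\log^2t)$ choices of $(j,m)$. So it suffices to find $O(t^2/m^2)$ sets, each of size at most $12m$, such that every $G$ occurring in $\calC$ lies in one of them.

Put $\delta=2dtR_j$. By \eqref{E:cramer}, two points at distance greater than $\delta$ lie together in at most one member of $\calC$. Call $\alpha\in P$ \defi{heavy} if more than $m/2$ points of $P$ lie within $\delta$ of it. A member without heavy points contains at least $m^2/2$ ordered pairs at distance greater than $\delta$. So there are at most $2t^2/m^2$ such members, and we take each as one of our sets.

For the other members, choose a maximal set $\Gamma$ of heavy points at mutual distance greater than $2\delta$. Then $|\Gamma|\leq2t/m$, and every heavy point is within $2\delta$ of a point of $\Gamma$. Fix $\gamma\in\Gamma$, and consider the members $(\psi,G)$ containing a point $\alpha$ with $\|\alpha-\gamma\|\leq2\delta$. We may assume that there is at least one. Put
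\[
T_\psi=\{\beta\in P:|\psi(\beta-\gamma)|\leq9d^2tR_j\},\qquad Q=\{\beta\in P:\|\beta-\gamma\|\leq18d^3tR_j\}.
\]
Since $|\psi(\alpha-\gamma)|\leq8d^2tR_j$, we have $G\subset T_\psi$. Every $\beta\in T_\psi\cup Q$ satisfies
\[
|\psi(\beta-\alpha)|\leq44d^4tR_j=R_{j+1},
\]
and so lies in the parent of $G$. Thus $|T_\psi|<4m$ and $|Q|<4m$. By \eqref{E:cramer}, the sets $T_\psi\setminus Q$ for distinct $\psi$ are disjoint. Group them greedily into batches whose unions have fewer than $8m$ points and, with at most one exception, at least $4m$ points. There are at most $2t/m$ batches. For each batch, take its union with $Q$ as one of our sets. As $\gamma$ varies we obtain at most $4t^2/m^2$ sets, each of size less than $12m$, and every remaining member lies in one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The reduced curve $f=0$ has at most $d^2$ singular points. A smooth $K$-point lies on a unique geometric component, which is therefore defined over $K$. If the point is an isolated solution, then $h$ does not vanish identically on that component. The squares of the degrees of the components sum to at most $d^2$. So we may assume that $f$ is geometrically irreducible, does not define a coordinate axis, and does not divide $h$.

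Let $X$ be the normalization of the projective closure of $f=0$, and let $U$ be the preimage of $\G_m^2$. Then $2g\leq(d-1)(d-2)$ and $2\leq s\leq3d$, so $\chi\leq d^2+2$. We must bound the number of zeros in $U(K)$ of the pullback $F$ of $h$. The units are the monomials $u_\alpha=x^{\alpha_1}y^{\alpha_2}$, and we regard $P$ as a subset of $\Z^2$. On an annulus $A$, the slope of $u_\alpha$ is $a_\alpha=\phi_A(\alpha)$, where the coefficients of the linear form $\phi_A$ are the slopes of $x$ and $y$. By Lemma~\ref{L:degree}, these have absolute value at most $d$.

If $\phi_A=0$, then \eqref{E:part} with $G=H=P$ and $\Delta=0$ gives $Z_A(F)\ll t^2\log(dt)+w_A(V_P)$.

For the other annuli, apply Lemma~\ref{L:strips} with $R=10tE$, taking for $\Psi$ the primitive forms with coefficients of absolute value at most $d$, one from each pair $\pm\psi$. We have $\phi_A=k\psi$ with $\psi\in\Psi$ and $1\leq|k|\leq d$. By (i), the partition attached to $\psi$ is separated for $A$. By (ii), and since $E\ll t^5d^4$, the slopes in each part have diameter at most a number $\Delta$ with
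\[
\log\big(t(\Delta+2E)\big)\ll\log t\,\log(dt).
\]
For each part $G$ choose $H_G\in\calH$ as in (iii). Then $\sum_G|H_G|^2\leq144t^2$. The parts are disjoint, so each $H\in\calH$ equals $H_G$ for at most $12$ of them. Proposition~\ref{P:split} and \eqref{E:part} now give
\[
Z_A(F)\ll t^2\log t\,\log(dt)+w_A(V_P)+\sum_{H\in\calH}w_A(V_H).
\]
The family $\calH$ is the same for every annulus. Summing over the $O(\chi)$ annuli and using Lemma~\ref{L:global}(1), we obtain
\[
\sum_{A\text{ an annulus}}Z_A(F)\ll\chi t^2\log t\,\log(dt)+\chi t^2+\chi\sum_{H\in\calH}|H|^2\ll d^2t^2\log t\,\log(dt).
\]
Adding \eqref{E:discs} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:global}]
Embed an algebraic closure of $L$ in $\C_2$. The coefficients and the solutions in question lie in the compositum $K$ of all extensions of $\Q_2$ of degree at most $\delta[L:\Q]$. There are finitely many such extensions, so Theorem~\ref{T:main} applies to $K$.
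\end{proof}

\section{Examples}\label{S:examples}

\begin{example}\label{X:interpolation}
The exponent of $d$ in Theorem~\ref{T:main} and Corollary~\ref{C:global} cannot be lowered, even over $\Q$ and with $t=2$. Let $h=y-x^{d+1}$, and choose $d(d+3)/2$ points of $(\Q^\times)^2$ on $h=0$. By linear algebra, some nonzero $f\in\Q[x,y]$ of degree at most $d$ vanishes at all of them. They are isolated solutions, because $h$ is geometrically irreducible of degree $d+1$.
\end{example}

\begin{example}\label{X:sharp}
We show that $N_K(d,t)\geq\frac14d^2B_K(t)$ for $d\geq2$. Let $h_0\in K[x]$ have at most $t$ terms and $B_K(t)$ distinct roots in $K^\times$. Put $k=\lfloor d/2\rfloor+1$, and let $M$ be an integer larger than $|v(\xi)|$ for each of these roots $\xi$. Set
\[
f=\sum_{0\leq i,j<k}\pi^{M(ki+j)^2}x^iy^j,\qquad h=y^{k\deg h_0}\,h_0(x/y^k).
\]
Then $\deg f\leq d$, and $h$ has at most $t$ terms. In the torus, $h=0$ is the union of the curves $x=\xi y^k$ over the nonzero roots $\xi$ of $h_0$. On such a curve,
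\[
f(\xi y^k,y)=\sum_{l=0}^{k^2-1}\pi^{Ml^2}\xi^{\lfloor l/k\rfloor}y^l .
\]
This is not the zero polynomial, so all solutions in the torus are isolated. For $\xi\in K^\times$, the valuations of the coefficients have second differences at least $2M-|v(\xi)|>0$. The Newton polygon therefore has $k^2-1$ segments of length one, and each gives a root in $K^\times$. Finally $k^2-1\geq d^2/4$.
\end{example}

\begin{example}
Let $X\subset\mathbb{P}^n$ be a smooth complete intersection curve over $K$, cut out by forms of degree at most $d$ and not contained in a coordinate hyperplane. Let $U=X\cap\G_m^n$. Adjunction and B\'ezout's theorem give $\chi\leq(n-1)d^n+2$. By Theorem~\ref{T:units}, a Laurent polynomial with $t$ terms which does not vanish identically on $U$ has $O(n^2d^nt^3\log(dt))$ zeros in $U(K)$.
\end{example}

\subsection{Remarks on sharper bounds}

\begin{remark}
Theorem~\ref{T:main} and Example~\ref{X:interpolation} show that $d^2\ll N_K(d,t)\ll_t d^2\log(2d)$ for each fixed $t$. We have not determined whether the logarithm is needed, and we make no claim about the optimal order of $B_K(t)$. When $d$ is bounded and $t$ grows, the bound of Theorem~\ref{T:rojas} is smaller than ours by a factor $\log t$.
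\end{remark}

\begin{remark}
We do not know whether $t^3$ can be replaced by $t^2$ in Theorem~\ref{T:units}, up to logarithms. The only step of the proof of Theorem~\ref{T:main} that is special to the plane is Lemma~\ref{L:strips}, which uses the fact that two nonparallel strips have bounded intersection.
\end{remark}

\end{document}
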